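# A short proof that $S^1_2$ proves the consistency of induction-free PV with substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamagata proved in $S^2_2$ the consistency of $\mathrm{PV}^-$, the purely equational system PV with substitution but without induction. Beckmann and Yamagata later lowered the metatheory to $S^1_2$. We give a short, self-contained proof of this stronger result. Terms are evaluated as finite sets of numbers, using an increasing sequence of lookup tables computed from the derivation in polynomial time. If an equation is derived with $m$ uses of axioms, then the value of each side at stage $k$ is contained in the value of the other side at stage $k+m$. Consistency follows at once.

## 1. Introduction

The system $\mathrm{PV}^-$ of [8] is obtained from PV [5, 6] by removing induction. Its derivations are trees of equations, built from defining axioms by the rules of equality and substitution. It is sound in the standard model, but bounded arithmetic cannot use that argument, because short terms can have very long values.

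### Previous results

Beckmann [1] proved consistency in $S^1_2$ for such systems without the substitution rule. Buss and Ignjatović [4] showed that $S^1_2$ does not prove the consistency of a richer induction-free system, which has propositional logic and additional axioms. For $\mathrm{PV}^-$ itself we know of three proofs.

1. **Yamagata [8]** proved consistency in $S^2_2$. The proof transforms DAG-shaped approximate computations. It needs compatibility lemmas, size estimates for computations, and $\Pi^b_2$ inductions for two substitution lemmas and for soundness.

2. **Beckmann and Yamagata [2]** proved consistency in $S^1_2$, for all "nice" axiom systems. They interpret function symbols by finite tables of approximate strings, subject to a consistency condition. They put derivations into a variable normal form, define bounded models, and show that suitable updates preserve being a model. This gives soundness in $S^2_2$. To reach $S^1_2$, they extract from the derivation sequences of instructions that describe the updates. Theirs is the proof closest to ours.

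3. **Yamagata [9]** recently proved consistency in $S^1_2$ for DAG-like derivations of closed equations from well-founded definitions. He deduced it for tree-like proofs with substitution and propositional logic. The proof builds a congruence by merging classes, and maintains its invariant using a lexicographic path order on term DAGs.

### What is new

The contribution of this paper is a simpler proof of the main theorem of [8], in the stronger form given in [2]. It rests on two changes to the method of [2].

- **Values are arbitrary finite sets.** Any two values have a union, so every table defines monotone functions. We need no compatibility relation, no consistency condition on tables, and no proof that such a condition is preserved.

- **All tables are computed in advance.** One iteration treats all axiom leaves simultaneously, regardless of the order and direction in which the derivation uses them. Soundness then compares values in a fixed array of polynomial size. Its induction formula has no quantifier over computations, models or assignments, so no instruction sequences are needed. We also need no normal form for derivations.

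Several ingredients are borrowed. Approximate evaluation comes from [1, 8]. Finite tables, the elementary properties of evaluation, and the requirement that the left side of an axiom approximate its right side appear in [2]. Our assignments are a semantic form of composing the substitutions along a branch, as in [9]. Formula (2) below is application in the graph model of Plotkin and Scott [7], and (4) is a finite version of Kleene's fixed-point iteration. The only results we use without proof are standard facts about $S^1_2$, stated in Section 4.

## 2. The system and the theorem

Terms are built from variables and function symbols. Three symbols are *constructors*: the constant $\varepsilon$ and the unary successors $s_0,s_1$, which are written $0,1$ in [8]. The *size* of a term or equation is its number of occurrences of variables and function symbols.

Following [1, 2], call a set of equations *nice* if it satisfies the following conditions.

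- Each left side begins with a function symbol that is not a constructor.
- Each variable of a right side occurs in the corresponding left side.
- For each $f$, the equations whose left side begins with $f$ consist either of a single equation $f(\vec y)=r$, or of at most one equation of each of the forms
$$f(\varepsilon,\vec y)=r_\varepsilon,\qquad f(s_0x,\vec y)=r_0,\qquad f(s_1x,\vec y)=r_1 .$$
Here $x,\vec y$ are distinct variables.

In $\mathrm{PV}^-$, a non-constructor symbol has either one defining axiom, of one of the forms
$$\varepsilon^n(\vec y)=\varepsilon,\qquad \mathrm{proj}^i_n(\vec y)=y_i,\qquad f(\vec y)=g(h_1(\vec y),\dots,h_m(\vec y)),$$
or the three defining axioms
$$f(\varepsilon,\vec y)=g_\varepsilon(\vec y),\qquad f(s_bx,\vec y)=g_b(x,f(x,\vec y),\vec y)\quad(b=0,1).$$
A symbol is coded by its definition. Its axioms can therefore be read off in polynomial time, and $S^1_2$ proves that every finite set of these axioms is nice.

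A *derivation* is a finite tree of equations, written out in full. Each leaf is an axiom or an identity $t=t$. The rules are symmetry, transitivity, congruence and substitution:
$$\frac{t=u}{u=t}\qquad\frac{t=v\quad v=u}{t=u}\qquad\frac{t_1=u_1\ \ \cdots\ \ t_n=u_n}{g(\vec t\,)=g(\vec u)}\qquad\frac{t=u}{t\theta=u\theta}.$$
Here $g$ is any function symbol and $\theta$ is any simultaneous substitution. We take $\theta$ to fix the variables that do not occur in the premise. Then $\theta$ can be read off from the inference, and each $x\theta$ is either $x$ or a subterm of the conclusion.

These rules include those of [8], where one variable is substituted at a time. Allowing reversed axioms, or substitution instances of axioms, as leaves changes nothing. Such a leaf can be replaced, in polynomial time, by an axiom followed by at most two inferences.

**Theorem.** *$S^1_2$ proves that no derivation whose axioms form a nice set ends in $s_0\varepsilon=s_1\varepsilon$. In particular $S^1_2$, and hence $S^2_2$, proves $\mathrm{PV}^-\nvdash s_0\varepsilon=s_1\varepsilon$.*

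Section 3 gives the argument. Section 4 supplies the size bounds and checks that the argument is available in $S^1_2$.

## 3. The proof

### Values and tables

A *value* is a finite set of natural numbers. Inclusion between tuples of values is componentwise. Write $X+3=\{i+3:i\in X\}$, and interpret the constructors by
$$\hat\varepsilon=\{0\},\qquad \hat s_0(X)=\{1\}\cup(X+3),\qquad \hat s_1(X)=\{2\}\cup(X+3).$$
Informally, $3i$, $3i+1$ and $3i+2$ assert that the constructor at depth $i$ is $\varepsilon$, $s_0$ or $s_1$, respectively. We do not require the assertions in a value to be complete, or even consistent.

The result of a constructor has exactly one element below $3$, which identifies the constructor. Its remaining elements are a shifted copy of the argument. So for constructors $c,d$,
$$\hat c(\vec X)\subseteq\hat d(\vec Y)\quad\Longrightarrow\quad c=d\ \text{ and }\ \vec X\subseteq\vec Y. \tag{1}$$

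A *table* $F$ is any finite set of *entries* $(f,\vec U,W)$. In an entry, $f$ is a non-constructor symbol, $\vec U$ is a tuple of values, one for each argument of $f$, and $W$ is a value. Put $c^F=\hat c$ for constructors $c$, and for all other symbols put
$$f^F(\vec X)=\bigcup\{\,W:(f,\vec U,W)\in F,\ \vec U\subseteq\vec X\,\}. \tag{2}$$
For every symbol $g$, the value $g^F(\vec X)$ is monotone in both $F$ and $\vec X$.

An *assignment* $\rho$ maps variables to values, all but finitely many of them to $\emptyset$. Terms are evaluated as usual:
$$[\![x]\!]_{F,\rho}=\rho(x),\qquad [\![g(t_1,\dots,t_n)]\!]_{F,\rho}=g^F\big([\![t_1]\!]_{F,\rho},\dots,[\![t_n]\!]_{F,\rho}\big).$$

**Lemma 1.**

(a) *If $F\subseteq G$ and $\rho(x)\subseteq\rho'(x)$ for all variables $x$ of $t$, then $[\![t]\!]_{F,\rho}\subseteq[\![t]\!]_{G,\rho'}$.*

(b) *If $\rho'(x)=[\![x\theta]\!]_{F,\rho}$ for all variables $x$ of $t$, then $[\![t\theta]\!]_{F,\rho}=[\![t]\!]_{F,\rho'}$.*

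*Proof.* Use induction on $t$. For a variable, each statement is its own hypothesis. For $g(\vec t\,)$, part (a) follows from the monotonicity of $g^F(\vec X)$. In part (b), both sides apply $g^F$ to the same arguments. ∎

### The tables of a derivation

Fix a derivation $\pi$ whose axioms form a nice set. Let $N$ be the sum of the sizes of the equations at its nodes.

Given a table $F$, define an assignment $\rho_{\nu,F}$ for each node $\nu$, working from the root towards the leaves. At the root, every variable gets $\emptyset$. If $\mu$ is a premise of $\nu$, put
$$\rho_{\mu,F}(x)=\begin{cases}[\![x\theta]\!]_{F,\rho_{\nu,F}}&\text{if $\nu$ is inferred by the substitution $\theta$,}\\ \rho_{\nu,F}(x)&\text{if $\nu$ is inferred by another rule.}\end{cases} \tag{3}$$

Now define tables $F_0\subseteq F_1\subseteq\dots\subseteq F_N$. Write $[\![t]\!]^\nu_k$ for the value of $t$ under the table $F_k$ and the assignment $\rho_{\nu,F_k}$. Put $F_0=\emptyset$ and
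$$F_{k+1}=F_k\cup\Big\{\big(f,\ [\![\vec p\,]\!]^\nu_k,\ [\![r]\!]^\nu_k\big)\ :\ \nu\text{ is an axiom leaf with equation }f(\vec p\,)=r\Big\}. \tag{4}$$
Thus, at each stage, every axiom leaf records the current values of its arguments and of its right side.

Let $j\le k\le N$. Lemma 1(a) and induction along the path from the root to $\nu$ give $\rho_{\nu,F_j}(x)\subseteq\rho_{\nu,F_k}(x)$ for all $x$. By Lemma 1(a) again,
$$[\![t]\!]^\nu_j\subseteq[\![t]\!]^\nu_k . \tag{5}$$

### Soundness with a delay

**Lemma 2.** *If $\nu$ is an axiom leaf with equation $l=r$, and $k<N$, then*
$$[\![l]\!]^\nu_k\subseteq[\![r]\!]^\nu_k\subseteq[\![l]\!]^\nu_{k+1}.$$

*Proof.* Let $l$ be $f(\vec p\,)$. The entry $(f,[\![\vec p\,]\!]^\nu_k,[\![r]\!]^\nu_k)$ belongs to $F_{k+1}$, and $[\![\vec p\,]\!]^\nu_k\subseteq[\![\vec p\,]\!]^\nu_{k+1}$ by (5). So (2) gives the second inclusion.

For the first, consider any entry of $F_k$ that contributes to the union (2) defining $[\![l]\!]^\nu_k$. By (4), it is $(f,[\![\vec q\,]\!]^\mu_j,[\![r']\!]^\mu_j)$ for some $j<k$ and some axiom leaf $\mu$ with equation $f(\vec q\,)=r'$. Since it contributes,
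$$[\![\vec q\,]\!]^\mu_j\subseteq[\![\vec p\,]\!]^\nu_k. \tag{6}$$

The leaves $\mu$ and $\nu$ carry the same axiom. Otherwise, by niceness, $q_1$ and $p_1$ would begin with different constructors, contradicting (1) and (6). So $\vec q$ is $\vec p$ and $r'$ is $r$.

Each variable $x$ of $l$ is either one of the $p_i$, or occurs in a first argument $s_bx$. Hence (6) gives $[\![x]\!]^\mu_j\subseteq[\![x]\!]^\nu_k$, directly in the first case and by (1) in the second. Every variable of $r$ occurs in $l$, and $F_j\subseteq F_k$. By Lemma 1(a), the contribution $[\![r]\!]^\mu_j$ is therefore contained in $[\![r]\!]^\nu_k$. ∎

**Lemma 3.** *Let $\nu$ be a node with equation $t=u$, and let $m$ be the number of axiom leaves in the subderivation ending at $\nu$. Whenever $k+m\le N$,*
$$[\![t]\!]^\nu_k\subseteq[\![u]\!]^\nu_{k+m}\qquad\text{and}\qquad[\![u]\!]^\nu_k\subseteq[\![t]\!]^\nu_{k+m}.$$

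*Proof.* Use induction from the leaves to the root. Except at a substitution, premises have the same assignments as their conclusion, and we then omit the superscript.

*Identity and symmetry.* These cases are immediate.

*Axiom.* Here $m=1$. Apply Lemma 2 and (5).

*Transitivity.* Let the derivations of $t=v$ and $v=u$ have $m_1$ and $m_2$ axiom leaves, so that $m=m_1+m_2$. Then
$$[\![t]\!]_k\subseteq[\![v]\!]_{k+m_1}\subseteq[\![u]\!]_{k+m},\qquad [\![u]\!]_k\subseteq[\![v]\!]_{k+m_2}\subseteq[\![t]\!]_{k+m}.$$

*Congruence.* The derivation of each premise $t_i=u_i$ has at most $m$ axiom leaves. The induction hypothesis and (5) give $[\![t_i]\!]_k\subseteq[\![u_i]\!]_{k+m}$. Since $g^F(\vec X)$ is monotone in $F$ and $\vec X$, we get $[\![g(\vec t\,)]\!]_k\subseteq[\![g(\vec u)]\!]_{k+m}$. The other inclusion is symmetric.

*Substitution.* Let the premise $\mu$ be $t'=u'$, so that $t$ is $t'\theta$ and $u$ is $u'\theta$. By (3) and Lemma 1(b),
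$$[\![t]\!]^\nu_j=[\![t']\!]^\mu_j\quad\text{and}\quad[\![u]\!]^\nu_j=[\![u']\!]^\mu_j\qquad\text{for every }j\le N.$$
The two nodes have the same $m$, so the claim for $\nu$ is exactly the claim for $\mu$. ∎

Suppose now that $\pi$ ends in $s_0\varepsilon=s_1\varepsilon$. It has $m\le N$ axiom leaves. Lemma 3 at the root, with $k=0$, gives
$$\{1,3\}=[\![s_0\varepsilon]\!]_0\subseteq[\![s_1\varepsilon]\!]_m=\{2,3\},$$
which is a contradiction.

## 4. Formalization in $S^1_2$

Code a value $X$ by the number $\sum_{i\in X}2^i$. Union and inclusion are then bitwise operations, and the three constructors become $1$, $8X+2$ and $8X+4$. Code tables and assignments as lists.

Call a value *$B$-bounded* if all its elements are less than $B$, that is, if its code has at most $B$ bits. Call a table or an assignment $B$-bounded if all the values in it are.

**Lemma 4.**

(a) *If $F$ and $\rho$ are $B$-bounded, then $[\![t]\!]_{F,\rho}$ is $(B+3\,\mathrm{size}(t))$-bounded.*

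(b) *If $F$ is $B$-bounded, then $\rho_{\nu,F}$ is $(B+3N)$-bounded. So is $[\![t]\!]_{F,\rho_{\nu,F}}$, for every subterm $t$ of the equation at $\nu$.*

(c) *$F_k$ is $3Nk$-bounded and has at most $Nk$ entries.*

*Proof.* (a) Use induction on $t$. A variable, or a term beginning with a non-constructor symbol, has a $B$-bounded value. A constructor raises the bound by at most $3$.

(b) Let $d(\nu)$ be the total size of the equations on the path from the root to $\nu$, excluding $\nu$. In (3), each $x\theta$ is $x$ or a subterm of the conclusion. So (a) and induction along the path show that $\rho_{\nu,F}$ is $(B+3d(\nu))$-bounded. Since $d(\nu)+\mathrm{size}(t)\le N$, one more application of (a) proves the claim.

(c) Use induction on $k$. Each stage adds at most $N$ entries and, by (b), raises the bound by at most $3N$. ∎

We use the following standard facts from [3]. The theory $S^1_2$ formalizes the coding of sequences and of syntax. It can be conservatively extended by symbols for functions defined by composition and by limited recursion, meaning recursion with polynomially many steps and a polynomial bound on the lengths of intermediate results. The extension proves the defining equations of these functions. It also proves induction up to a length (LIND) for sharply bounded formulas in the extended language.

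**The definitions.** Section 3 uses three recursions:

- evaluation, over the subterms of a term;
- the assignments (3), along a path of $\pi$;
- the tables (4), over $k\le N$.

The number $N$ is at most the length of the code of $\pi$. Each $\rho_{\nu,F}$ is empty outside the variables of $\pi$. Each entry of $F_k$ consists of a symbol of $\pi$ and at most $N$ values. So parts (a), (b) and (c) of Lemma 4 give polynomial length bounds for the three recursions, respectively.

Formally, we introduce the three functions in this order, each by recursion cut off at its bound. The proof of the corresponding part of Lemma 4 shows that the cutoff never takes effect. Thus $F_k$ and $[\![t]\!]^\nu_k$, for $k\le N$, are given by polynomial-time functions, and $S^1_2$ proves the equations that define them.

**The inductions.** In Lemmas 1 and 4(a), the tables, assignments, substitution and term are fixed parameters, and the induction runs over the subterms of that term. For (5) and Lemma 4(b), it runs along a path of $\pi$, with a quantifier over the variables of $\pi$.

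Induction on $k\le N$ gives Lemma 4(c). It also gives the two facts about (4) that we used: the tables increase, and every entry of $F_k$ was recorded by an axiom leaf at some stage $j<k$. Lemma 2 needs no further induction.

For Lemma 3, number the nodes so that premises precede conclusions. Apply induction on $i$ to the statement

> for each of the first $i$ nodes, and each $k$ with $k+m\le N$, the two inclusions hold.

In all these formulas, the quantifiers range over positions in given objects or over numbers at most $N$, so they are sharply bounded. Every induction is therefore an instance of LIND for a polynomial-time predicate. This completes the proof of the Theorem. ∎

## 5. Remarks

**The system of [2].** In place of congruence, Beckmann and Yamagata use the rule that infers $w[t/x]=w[u/x]$ from $t=u$, for an arbitrary term $w$. Adding this rule costs one more case in Lemma 3. Write $\rho_k$ for $\rho_{\nu,F_k}$. By Lemma 1, (5) and the induction hypothesis,
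$$[\![w[t/x]]\!]_k=[\![w]\!]_{F_k,\ \rho_k[x\mapsto[\![t]\!]_k]}\subseteq[\![w]\!]_{F_{k+m},\ \rho_{k+m}[x\mapsto[\![u]\!]_{k+m}]}=[\![w[u/x]]\!]_{k+m},$$
and symmetrically. Nothing else changes, so the proof also gives the consistency theorem of [2]. As there, the recursive definitions need not be bounded, or even terminating.

**Scope.** Tree-likeness, which is also assumed in [2] and [8], is used twice. Each node has a unique path to the root, which makes (3) well defined, and the delay $m$ is at most $N$. We do not claim to reprove the additional results of [9] on DAG-like derivations and propositional logic.
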